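\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\title{The exact rate of convergence to the self-similar profile\\ in the renewal equation for subdiffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a subdiffusive continuous-time random walk, the rescaled time since the last jump approaches the Dynkin--Lamperti law. Berry, Lepoutre and Mateos Gonz\'alez bounded the $L^1$ error for compactly supported initial data and monotone jump rates close to $\mu/(1+a)$. We determine its order for every jump rate and every initial distribution. Convergence holds if and only if the survival function is regularly varying with index $-\mu$. Under this condition alone, a weighted running maximum of the error is bounded above and below by the same explicit quantity, and we identify the first-order correction to the profile. Optimal algebraic rates follow. When $\mu<1/2$, a relative error $a^{-\alpha}$ in the survival function can cause an error $t^{-2\mu\alpha}$ in the solution. For the jump rate $\mu/(1+a)$ we compute the error exactly if $\mu\le1/2$, and its leading constant if $\mu>1/2$.
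\end{abstract}

\section{Introduction}

\subsection{The model}

Continuous-time random walks with infinite mean residence time are a standard model for the subdiffusive motion of molecules in cells. They become Markovian once each walker carries an age $a$, the time since its last jump. If walkers of age $a$ jump at rate $\beta(a)$, the distribution of ages solves
\begin{equation}\label{eq_n}
\left\{\begin{array}{l}
\partial_t n+\partial_a n+\beta(a)n=0,\qquad t,a>0,\smallskip\\
n(t,0)=\int_0^\infty\beta(a)n(t,a)\dd a,\qquad n(0,\cdot)=n^0 .
\end{array}\right.
\end{equation}
Throughout, $\beta\ge0$ is locally integrable on $[0,\infty)$ and $n^0$ is a probability measure on $[0,\infty)$. The survival function, the residence time density and the fraction of walkers that have not yet jumped are
\[
\Psi(a)={\rm e}^{-\int_0^a\beta},\qquad \phi=\beta\Psi,\qquad
S(t)=\int\frac{\Psi(y+t)}{\Psi(y)}\,n^0({\rm d}y).
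\]
Solutions are defined along characteristics. On $[t,\infty)$, the probability measure $n(t)$ is the translate by $t$ of $\frac{\Psi(y+t)}{\Psi(y)}n^0({\rm d}y)$. On $[0,t)$ it has density $\Psi(a)J(t-a)$, where the flux $J$ is the locally integrable solution of $J=-S'+\phi*J$. We write $\|\cdot\|$ for the total variation norm, which is the $L^1$ norm on densities.

\subsection{The self-similar profile}

Fix $\mu\in(0,1)$ and set
\[
m=\min(\mu,1-\mu),\qquad p(a)=a^{-\mu},\qquad q(y)=c_\infty y^{\mu-1},\qquad c_\infty=\frac{\sin\pi\mu}{\pi},
\]
so that $p*q=1$. The self-similar profile is
\[
N_\infty(t,a)=p(a)q(t-a)=\tfrac1t W_\infty\big(\tfrac at\big),\quad 0<a<t,\qquad W_\infty(b)=\frac{c_\infty}{b^\mu(1-b)^{1-\mu}} .
\]
By the Dynkin--Lamperti theorem \cite[Theorem 8.6.3]{BGT}, the rescaled age converges weakly to $W_\infty$ exactly when $\Psi$ is regularly varying with index $-\mu$. Melbourne and Terhesiu \cite[Section 9.3]{MT} obtained rates for the distribution function in a dynamical setting, for $\mu>1/2$ and under an expansion of the tail. Sera \cite{Sera} studied higher order approximations for subordinators. Chevyrev and Korepanov \cite{CK} estimated in total variation how fast null recurrent Markov chains forget their initial state. Recent work on the age-structured model has focused on its spatial scaling limits \cite{CGM,PT,BGLQ}.

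The closest result is that of Berry, Lepoutre and Mateos Gonz\'alez \cite{BLM}, whose $L^1$ rates for \eqref{eq_n} are, to our knowledge, the best available. They take $n^0$ compactly supported and $\beta$ positive, bounded and non-increasing, with $a\beta(a)\to\mu$. By an entropy method they prove $L^1$ convergence, with an upper bound on the error under hypothesis \textbf{(A$_\alpha$)} below. In the \emph{reference case} $\beta(a)=\mu/(1+a)$ they show that their exponent is optimal for $\mu<1/2$. Their simulations suggest that, for large $\mu$, their bound on the distance to the pseudo-equilibrium might be improved.

\subsection{Main results}

Only the first of the following hypotheses is needed for the general theory. The other two, in which $\alpha>0$, each imply it and lead to algebraic rates.

\begin{hyp}[\textbf{R}]
$\Psi$ is regularly varying with index $-\mu$: for all $\xi>1$, $\int_a^{\xi a}\beta\to\mu\log\xi$ as $a\to\infty$.
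\end{hyp}
\begin{hyp}[\textbf{A$_\alpha$}]
$\int_a^\infty\big|\beta(s)-\frac{\mu}{1+s}\big|\dd s=O(a^{-\alpha})$ as $a\to\infty$.
\end{hyp}
\begin{hyp}[\textbf{T$_\alpha$}]
$\Psi(a)=\kappa a^{-\mu}(1+O(a^{-\alpha}))$ as $a\to\infty$, for some $\kappa>0$.
\end{hyp}

Let $Lf=(q*q*f)'$. Up to a constant, $L$ is the fractional integral of order $2\mu-1$ if $\mu>1/2$, and the fractional derivative of order $1-2\mu$ if $\mu<1/2$. If $\mu=1/2$, then $Lf=f/\pi$.

\begin{defn}
Let $\lambda(t)=1/(q*\Psi)(t)$. The \emph{pseudo-equilibrium} and the \emph{dual pseudo-equilibrium} are
\[
N(t,a)=\lambda(t)\,\Psi(a)\,q(t-a),\qquad \widetilde N(t,a)=\lambda(t)\,p(a)\,(L\Psi)(t-a),\qquad 0<a<t .
\]
We set $D(t)=\|n(t)-N_\infty(t)\|$, $H(t)=\|n(t)-N(t)\|$ and
\[
E(t)=\begin{cases}\|N(t)-N_\infty(t)\|&\text{if }\mu\ge1/2,\\ \|\widetilde N(t)-N_\infty(t)\|&\text{if }\mu<1/2.\end{cases}
\]
The \emph{envelope} of a function $f\ge0$ is $f^\sharp(t)=\sup_{0<s\le t}(s/t)^mf(s)$.
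\end{defn}

The function $N$ comes from \cite{BLM}. Both $N$ and $\widetilde N$ have integral one, and $E$ and $S$ are computed from the data without solving the equation.

\begin{thm}\label{thm_iff}
For any $n^0$, we have $D(t)\to0$ if and only if \textbf{(R)} holds. Moreover, $\limsup_{t\to\infty}t^mD(t)>0$ for every $\beta$ and every $n^0$.
\end{thm}

Our main result gives the order of $D$ whenever it tends to zero.

\begin{thm}\label{thm_main}
Assume \textbf{(R)}. There is $C$, depending only on $\beta$, such that for all $n^0$ and all $t\ge1$,
\begin{equation}\label{eq_two}
C^{-1}\big(E^\sharp+S^\sharp\big)(t)\le D^\sharp(t)\le C\big(E^\sharp+S^\sharp\big)(t),
\qquad (D+H)(t)\le C\big(E^\sharp+S\big)(t).
\end{equation}
For every $\eps>0$ there is $C_\eps$, depending only on $\beta$ and $\eps$, such that for $t\ge1$
\begin{equation}\label{eq_exp}
\big\|n(t)-N_\infty(t)-N(t)+\widetilde N(t)\big\|\le\eps E^\sharp(t)+C_\eps t^{-\mu}+CS(t).
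\end{equation}
\end{thm}

Thus, for any rate $r>0$ such that $t^mr(t)$ is non-decreasing,
\[
D=O(r)\quad\Longleftrightarrow\quad E+S=O(r),
\]
and no rate faster than $t^{-m}$ is possible. The lower bound in \eqref{eq_two} is false without envelopes, as shown at the end of Section~\ref{sec_rates}. In the reference case we can be more precise.

\begin{thm}\label{thm_ref}
Let $\beta(a)=\mu/(1+a)$. If $\mu\le1/2$, then for every $n^0$ and every $t>0$,
\[
D(t)=H(t)=2\int\Big(\frac{1+y}{1+y+t}\Big)^\mu n^0({\rm d}y).
\]
If $\mu>1/2$ and $S(t)=o(t^{\mu-1})$, in particular if $n^0$ is compactly supported, then
\[
t^{1-\mu}D(t)\to\frac{2c_\infty}{1-\mu},\qquad t^{1-\mu}H(t)\to\frac{c_\infty}{1-\mu}\,\|B_\mu-W_\infty\|>0,
\]
where $B_\mu$ is the probability density on $(0,1)$ proportional to $b^{-\mu}(1-b)^{2\mu-2}$.
\end{thm}

So the exponent $1-\mu$ of \cite{BLM} cannot be improved for large $\mu$. For general jump rates, put $\gamma=\min(1,2\mu)$ and
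\[
r_\alpha(t)=t^{-m}\Big(1+\int_1^ta^{m-\alpha-1}\dd a\Big),\quad\text{which is of order}\quad
\begin{cases}t^{-\alpha}&\text{if }\alpha<m,\\ t^{-m}\log t&\text{if }\alpha=m,\\ t^{-m}&\text{if }\alpha>m.\end{cases}
\]

\begin{thm}\label{thm_rates}
The bounds (i) and (ii) hold for all $n^0$ and $t\ge1$, with $C$ depending only on $\beta$ and $\alpha$.
\begin{enumerate}
\item[(i)] Under \textbf{(R)},
\[
(D+H)(t)\le CS(t)+Ct^{-m}\Big(1+\int_1^ta^m\Big|\beta(a)-\frac\mu a\Big|\dd a\Big).
\]
In particular, $D+H\le C(S+r_\alpha)$ under \textbf{(A$_\alpha$)}.
\item[(ii)] Under \textbf{(T$_\alpha$)}, $D+H\le C(S+r_{\gamma\alpha})$.
\item[(iii)] Both rates are optimal for all $\mu$ and $\alpha$. There is a positive, bounded, non-increasing $\beta$ satisfying \textbf{(A$_\alpha$)} such that, for every compactly supported $n^0$, neither $D$ nor $H$ is $o(r_\alpha)$. There is a $\beta$ satisfying \textbf{(T$_\alpha$)} such that, for every such $n^0$, neither is $o(r_{\gamma\alpha})$.
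\end{enumerate}
\end{thm}

\begin{rem}
Under \textbf{(A$_\alpha$)} or \textbf{(T$_\alpha$)}, $\Psi$ is comparable to $(1+a)^{-\mu}$. Hence $S=O(t^{-\mu})$ exactly when $\int y^\mu n^0({\rm d}y)<\infty$.
\end{rem}

\begin{rem}
In \cite{BLM} ages are divided by $1+t$, so the quantities estimated there are $\|n(t)-N(1+t)\|$ and $\|n(t)-N_\infty(1+t)\|$. By \eqref{eq_shift} below, they differ from $H$ and $D$ by $O(t^{-\mu})$. Even under the hypotheses of \cite{BLM}, part (i) therefore removes a factor $\log t$ from its main theorems when $\mu=1/2\le\alpha$. (An intermediate proposition there lists the case $\alpha>1/2$ without this factor, but its proof produces it.) The other rates in those theorems agree with $r_\alpha$.
\end{rem}

\subsection{Outline}

Section~\ref{sec_struct} reduces the problem to the initial condition $\delta_0$ and studies the two pseudo-equilibria. In Section~\ref{sec_conv} we linearise the conservation of mass around the identity $p*q=1$ and prove Theorems~\ref{thm_iff} and~\ref{thm_main}. Theorems~\ref{thm_ref} and~\ref{thm_rates} are proved in Section~\ref{sec_rates}.

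\section{Convolution structure}\label{sec_struct}

\subsection{Notation and elementary bounds}

Functions and measures vanish on $(-\infty,0)$, and derivatives of convolutions and of truncated functions are taken as distributions on $\mathbb R$. We write $x\nu$ for the measure $x\,\nu({\rm d}x)$, and $f\asymp g$ if $f/g$ lies between two positive constants. The constants $c,C>0$ may depend on $\beta$.

Let $f\otimes_t\nu$ be the measure $f(a)\,\nu(t-{\rm d}a)$ on $[0,t]$. Its norm is $|f|*|\nu|(t)$. The renewal measure $U=\sum_{k\ge0}\phi^{*k}=\delta_0+u$ satisfies $\Psi*U=1$ on $[0,\infty)$. The solution with $n^0=\delta_0$ is
\[
n_\delta(t)=\Psi\otimes_tU ,
\]
and we write $D_\delta$ for the corresponding $D$. For any $n^0$, considering ages $a\ge t$ shows that $D\ge S$ and $H\ge S$.

We use the uniform convergence theorem, Potter's bounds and Karamata's theorem \cite[Chapter 1]{BGT}. Under \textbf{(R)}, since $\Psi$ is positive and continuous, Potter's bounds give
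\begin{equation}\label{eq_potter}
\frac{\Psi(a)}{\Psi(t)}\le C\Big(\frac ta\Big)^{\mu+m/2}\quad(0<a\le t),\qquad\text{hence}\qquad\int_0^t\Psi\le Ct\Psi(t).
\end{equation}
As $1/\lambda(t)=t^\mu\int_0^1\Psi(tb)q(1-b)\dd b$, it follows that
\begin{equation}\label{eq_lambda}
\lambda(t)t^\mu\Psi(t)\asymp1\quad(t>0),\qquad\lambda(t)t^\mu\Psi(t)\to1\quad(t\to\infty).
\end{equation}
If $g\ge0$ is non-increasing on $(0,\infty)$ and $0<\sigma<1$, cutting the integral at $x/2$ gives
\begin{equation}\label{eq_mono}
(y^{-\sigma}*g)(x)\le C_\sigma\|g\|\,x^{-\sigma}.
\end{equation}
The function $|q-q*\delta_y|$ has integral $Cy^\mu$ and is at most $Cyz^{\mu-2}$ at points $z\ge2y$. The same cut and \eqref{eq_potter} yield
\begin{equation}\label{eq_q}
\Psi*|q-q*\delta_y|(t)\le Cy^\mu\Psi(t)\quad(t\ge4y),\qquad p*|q-q*\delta_y|(t)\le Cy^\mu p(t)\quad(t>0),
\end{equation}
where for $t<4y$ the second bound follows from $p*q=1$. Finally, $\big\|\frac f{\|f\|}-\frac g{\|g\|}\big\|\le2\frac{\|f-g\|}{\|g\|}$ for non-zero $f,g$. Together with \eqref{eq_lambda} and \eqref{eq_q} for $y=1$, this shows that
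\begin{equation}\label{eq_shift}
\|N(1+t)-N(t)\|+\|N_\infty(1+t)-N_\infty(t)\|\le Ct^{-\mu}.
\end{equation}

\subsection{Loss of memory of the initial condition}

The next proposition replaces the $L^1$ contraction of \cite{BLM}, which needs a pointwise lower bound on $\beta$. For estimates of this kind in discrete time, see \cite{CK}.

\begin{prop}\label{prop_memory}
Assume \textbf{(R)}. For all $n^0$ and $t>0$, we have $\|n(t)-n_\delta(t)\|\le CS(t)$. Moreover,
\begin{equation}\label{eq_transl}
\Psi*|U-U*\delta_y|(t)\le C\,\Psi(t)/\Psi(y),\qquad0\le y\le t.
\end{equation}
\end{prop}

Let $G_y(t)=\phi(y+t)/\Psi(y)$, $t>0$, be the density of the first jump time of a walker of initial age $y$.

\begin{lem}\label{lem_total}
Under \textbf{(R)}, $\|U*(\delta_0-\delta_y)\|+\|U*(\delta_0-G_y)\|\le C/\Psi(y)$ for all $y\ge0$.
\end{lem}

\begin{proof}
The sequence $a_k=\inf\{a\ge1:\Psi(a)\le1/k\}$ is non-decreasing and regularly varying with index $1/\mu>1$. In particular $a_{2k}\le Ka_k$ for some $K$. A sum of $k$ independent variables with density $\phi$, divided by $a_k$, converges in law to a stable variable \cite[XIII.6]{Feller}. Prokhorov's local limit theorem \cite[Section 4.4]{IL} states that, when the summands have a density, such a convergence also holds for the densities in $L^1$. Approximating the stable density, we find $g\in C_c^\infty$ and $k_1$ such that
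\[
\|\phi^{*k}-a_k^{-1}g(\cdot/a_k)\|\le\frac1{2K}\qquad(k\ge k_1).
\]
Let $\omega_k(z)=\|\phi^{*k}*(\delta_0-\delta_z)\|$, which is non-increasing in $k$. Inserting the approximation in one factor of $\phi^{*k}*\phi^{*k}$ gives
\[
\omega_{2k}(z)\le\frac{\|g'\|z}{a_k}+\frac{\omega_k(z)}{2K},\qquad\text{so}\qquad a_{2k}\omega_{2k}(z)\le Cz+\tfrac12a_k\omega_k(z).
\]
Hence $\omega_k(z)\le C(1+z)/a_k$, first for $k=2^ik_1$ and then for all $k\ge1$.

Take $k_0=\lfloor1/\Psi(y)\rfloor+1$. Then $k_0\le2/\Psi(y)$ and $a_{k_0}\ge\max(1,y)$. Karamata's theorem gives $\sum_{k\ge k_0}1/a_k\le Ck_0/a_{k_0}$, so
\begin{equation}\label{eq_omega}
\sum_{k\ge k_0}\omega_k(z)\le\frac{C(1+z)}{(1+y)\Psi(y)} .
\end{equation}
Taking $z=y$ and bounding each of the first $k_0$ terms by $2$ proves the first estimate.

For the second, let $\phi_y=\phi\one_{[0,y]}+\Psi(y)\delta_y$. This is a probability measure with mean $\int_0^y\Psi$, and $\phi_y-\phi=\Psi(y)\,\delta_y*(\delta_0-G_y)$. Since $U*(\delta_0-\phi)=\delta_0$,
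\[
U*(\phi_y-\phi)=\sum_{k<k_0}\phi^{*k}*(\phi_y-\phi)+\phi^{*k_0}+\sum_{k\ge k_0}\phi^{*k}*(\phi_y-\delta_0).
\]
The first sum has norm at most $2k_0\Psi(y)\le4$. By \eqref{eq_omega}, the last has norm at most $C(1+\int_0^y\Psi)/((1+y)\Psi(y))$, which is bounded by \eqref{eq_potter}.
\end{proof}

\begin{lem}\label{lem_weight}
For every finite signed measure $\nu$ and every $t>0$,
\[
t\;\Psi*|U*\nu|(t)\le\|U*\nu\|\int_0^t\Psi+\int_{[0,t]}x\,|\nu|({\rm d}x).
\]
\end{lem}

\begin{proof}
Multiplication by $x$ is a derivation for convolution, which gives the classical identity $xU=U*U*(x\phi)$. So $\sigma=U*\nu$ satisfies $x\sigma=U*(x\phi)*\sigma+U*(x\nu)$. Using $\Psi*U=1$,
\[
t\;\Psi*|\sigma|(t)=(x\Psi)*|\sigma|(t)+\Psi*|x\sigma|(t)\le\big(x\Psi+1*(x\phi)\big)*|\sigma|(t)+1*|x\nu|(t).
\]
An integration by parts shows that $x\Psi+1*(x\phi)=1*\Psi$, which is at most $\int_0^t\Psi$ on $[0,t]$.
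\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_memory}]
Let $y\le t$, and let $\nu$ be $\delta_0-\delta_y$ or $\delta_0-G_y$. In both cases $\int_{[0,t]}x|\nu|({\rm d}x)\le\Psi(y)^{-1}\int_0^t\Psi$. The two lemmas and \eqref{eq_potter} then give $\Psi*|U*\nu|(t)\le C\Psi(t)/\Psi(y)$, which contains \eqref{eq_transl}.

For the first claim, linearity allows us to take $n^0=\delta_y$. Then $S(t)=\Psi(y+t)/\Psi(y)$ and
\[
n(t)-n_\delta(t)=S(t)\delta_{y+t}-\Psi\otimes_t\big(U*(\delta_0-G_y)\big).
\]
If $y\le t$, we conclude from $\Psi(t)\le C\Psi(y+t)$. If $y>t$, then $S(t)\ge\Psi(2y)/\Psi(y)\ge c$ and the bound is trivial.
\end{proof}

\subsection{The two pseudo-equilibria}

Set $P(t)=\|N(t)-N_\infty(t)\|$ and $Q(t)=\|\widetilde N(t)-N_\infty(t)\|$. We first show that the solution cannot stay close to $N_\infty$ unless $N$ is close to it too.

\begin{lem}\label{lem_PD}
For every $\beta$, $n^0$ and $t>0$, we have $P(t)\le2D(t)+\frac{12}t\int_0^tD$. In particular $P^\sharp\le CD^\sharp$.
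\end{lem}

\begin{proof}
Let $x=t/2$, $I=\int_0^tD$, $A=\int_0^xp$ and $\theta=A/\int_0^x\Psi$. The definition of $D$ gives
\[
\int_0^x\!\!\int_0^x|\Psi(a)J(y)-p(a)q(y)|\dd a\dd y\le I .
\]
Integrating in $a$ inside the absolute value yields $A\int_0^x|J/\theta-q|\le I$. The triangle inequality then yields $\int_0^x|\theta\Psi-p|\cdot\int_0^xq\le2I$. Since $q$ decreases,
\[
\int_0^x|\theta\Psi-p|(a)\,q(t-a)\dd a\le2I/x .
\]
Since $\theta\Psi(x)\le A/x$, we also have
\[
\int_x^t|\theta\Psi-p|(a)\,q(t-a)\dd a\le D(t)+\theta\Psi(x)\int_0^x|J/\theta-q|\le D(t)+I/x .
\]
Thus $\|\theta\Psi\otimes_tq-N_\infty(t)\|\le D(t)+6I/t$. Normalising the mass costs a factor of at most $2$.
\end{proof}

Next we compare the normalisations at different times.

\begin{lem}\label{lem_chain}
Under \textbf{(R)}, for $0<s\le t$,
\[
\Big|\log\frac{\lambda(t)}{\lambda(s)}\Big|+q*|\lambda(t)\Psi-p|(s)\le C\Big(\frac ts\Big)^mP^\sharp(t).
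\]
\end{lem}

\begin{proof}
We have $P(s)\ge q(s)\int_0^s|\lambda(s)\Psi-p|$. For $s\le s'\le2s$ this gives
\[
|\lambda(s)-\lambda(s')|\,s\Psi(s)\le Cs^{1-\mu}\big(P(s)+P(s')\big).
\]
By \eqref{eq_potter} and \eqref{eq_lambda}, $|\log(\lambda(s')/\lambda(s))|\le C(P(s)+P(s'))$. Summing along $s,2s,4s,\dots,t$ bounds the logarithm in the statement by $CK$, where $K=(t/s)^mP^\sharp(t)$.

The other term is at most $P(s)+|\lambda(t)/\lambda(s)-1|$, which settles the case $K\le1$. If $K>1$, let $s_1=t\min(1,P^\sharp(t)^{1/m})\ge s$. The bound on the logarithm gives $\lambda(t)\le C\lambda(s_1)$. By \eqref{eq_potter} and \eqref{eq_lambda}, $\lambda(s_1)/\lambda(s)\le C(s_1/s)^{m/2}\le CK$.
\end{proof}

When $f$ and $Lf$ are locally integrable, define
\[
\cE[f](x)=\max\big(q*|f|(x),\;p*|Lf|(x)\big).
\]
If $\mu\ge1/2$, then $L$ is a positive operator and $p*|Lf|\le p*L|f|=q*|f|$. If $\mu<1/2$, then $f=(p*p)'*Lf$, where $(p*p)'\ge0$ and $q*(p*p)'=p$, so $q*|f|\le p*|Lf|$. As $Lp=q$, we obtain in all cases
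\[
E(t)=\max\big(P(t),Q(t)\big)=\cE[\lambda(t)\Psi-p](t).
\]
The seminorm $\cE[f](x)$ depends only on the restriction of $f$ to $(0,x)$. It satisfies $\cE[\ell^\mu f(\ell\,\cdot)](x)=\cE[f](\ell x)$ and $\cE[p]=1$. If $\theta>0$ and $h=\theta\Psi-p$, then
\begin{equation}\label{eq_norm}
\lambda(t)\Psi-p=\frac{\lambda(t)}\theta\big(h-(q*h)(t)\,p\big),\qquad\text{so}\qquad E(t)\le2\,\frac{\lambda(t)}\theta\,\cE[h](t).
\end{equation}
The following lemma uses the monotonicity of $\Psi$ to control fractional derivatives of $h$ by its size.

\begin{lem}\label{lem_block}
Let $\psi\ge0$ be bounded and non-increasing on $(0,X]$. For $j\in\mathbb Z$, let $h_j$ be the restriction of $\psi-p$ to $(2^{j-1},2^j]\cap(0,X]$, extended by zero, and let $\eta_j=\sup|h_j|/p$. Then for all $x>0$, with $C$ depending only on $\mu$,
\[
p*|(q*h_j)'|(x)\le C(\eta_j+\eta_j^\mu)\,x^{-\mu},\qquad\cE[h_j](x)\le C\,2^{jm}(\eta_j+\eta_j^\gamma)\,x^{-m}.
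\]
\end{lem}

\begin{proof}
Assume $\eta_j>0$, and put $R=2^j$, $r=\min(\eta_j,1)R$, $A=\eta_jR^{-\mu}$ and $f=h_j$. Then $|f|\le2A$. On an interval of length at most $r$ inside the block, $p$ varies by at most $CA$, and hence so does the monotone function $\psi=p+f$. Counting the two end jumps, $|f'|$ gives mass at most $CA$ to every interval of length $r$.

Let $\mu\le\sigma<1$. Write $y^{\sigma-1}=K_1+K_2$ with $K_1=y^{\sigma-1}\one_{(0,r)}$, so that $(y^{\sigma-1}*f)'=K_1*f'+K_2'*f$. The measure $|K_2'|$ has mass $2r^{\sigma-1}$, and density $(1-\sigma)y^{\sigma-2}$ on $(r,\infty)$. Therefore $|K_2'*f|(y)\le CAr^{\sigma-1}(1+y/R)^{\sigma-2}$, and \eqref{eq_mono} gives
\[
p*|K_2'*f|(x)\le CAr^{\sigma-1}R\,x^{-\mu}.
\]
Since $\sigma\ge\mu$, we have $p*K_1(z)\le Cr^\sigma(z+r)^{-\mu}$. Hence
\[
p*|K_1*f'|(x)\le Cr^\sigma\int_{[0,x]}(x-z+r)^{-\mu}|f'|({\rm d}z)\le CAr^{\sigma-1}R\,x^{-\mu}.
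\]
For $x\ge2R$, the last step uses $\|f'\|\le CAR/r$. For $x<2R$, we cut $[0,x]$ into intervals of length $r$ and use $\sum_{1\le i\le3R/r}(ir)^{-\mu}\le CR^{1-\mu}/r$. Altogether,
\[
p*|(y^{\sigma-1}*f)'|(x)\le C(\eta_j+\eta_j^\sigma)R^{\sigma-\mu}x^{-\mu}.
\]
The choice $\sigma=\mu$ gives the first claim, and $\sigma=2\mu$ gives the second when $\mu<1/2$. When $\mu\ge1/2$, the second claim follows from $\cE[f]\le2A\,q*\one_{(0,R]}$ and \eqref{eq_mono}.
\end{proof}

These bounds can be summed over $j$. Indeed $\int_0^x|Lh_j|\le x^\mu\cE[h_j](x)$, so $\sum Lh_j$ converges in $L^1_{\rm loc}$ whenever the bounds are summable.

\begin{lem}\label{lem_E0}
Under \textbf{(R)}, $E$ is bounded on $(0,\infty)$ and $E^\sharp(t)\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
We have $P\le2$. From $L\Psi=q*q*(\delta_0-\phi)$ we get $Q(t)\le1+2\lambda(t)\int_0^tq\le1+2/\Psi(t)$. It remains to prove that $E(t)\to0$. By scaling, $E(t)=\cE[\psi-p](1)$ with $\psi(x)=\lambda(t)t^\mu\Psi(tx)$. Apply Lemma~\ref{lem_block} with $X=1$. By \eqref{eq_potter}, \eqref{eq_lambda} and uniform convergence, $\eta_j\le C2^{-jm/2}$ and $\eta_j\to0$ for each $j\le0$. The sum over $j$ tends to zero by dominated convergence.
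\end{proof}

\section{Convergence to the self-similar profile}\label{sec_conv}

\subsection{The key estimate}

Let $\cR(t)=n_\delta(t)-N_\infty(t)-N(t)+\widetilde N(t)$. To estimate it, we choose an intermediate scale $\ell$ such that $\lambda(t)\Psi$ is close to $p$ between $\ell$ and $t$. Above that scale the quadratic term of the equation is negligible. Below it we use the regularity estimate \eqref{eq_transl}.

\begin{prop}\label{prop_lin}
Assume \textbf{(R)}. Consider a sequence of pairs $(t,\ell)$ such that $\ell\to\infty$, $T=t/\ell\to\infty$ and $T^mE^\sharp(t)\le1$. Along this sequence,
\[
\|\cR(t)\|=o\big(T^{-\mu}+D_\delta^\sharp(t)+E^\sharp(t)\big).
\]
\end{prop}

\begin{proof}
\textbf{Step 1: rescaling.}
Let $\psi(x)=\lambda(t)\ell^\mu\Psi(\ell x)$. Let $V$ be the image of $U$ under $y\mapsto y/\ell$, divided by $\lambda(t)\ell^\mu$. Then $\psi*V=1$. Put $h=\psi-p$ and $v=V-q$. After dividing ages by $\ell$,
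\begin{equation}\label{eq_resc}
(n_\delta-N_\infty)(\ell x)\ \text{ becomes }\ \psi\otimes_xv+h\otimes_xq,\qquad\cR(t)\ \text{ becomes }\ \psi\otimes_Tv+p\otimes_TLh .
\end{equation}
Also $p*|Lh|(T)=Q(t)$, and Lemma~\ref{lem_chain} gives
\begin{equation}\label{eq_qh}
q*|h|(x)\le C(T/x)^mE^\sharp(t)\le Cx^{-m},\qquad0<x\le T.
\end{equation}

\textbf{Step 2: smallness of $h$.}
By \eqref{eq_qh}, $\int_0^x|h|\le Cx^{1-\mu-m}$ for $x\le T$. For $1\le x\le T/2$ and $r=x^{1-m/2}/2$, compare $\psi(x)$ with the averages of $\psi$ over $[x-r,x]$ and $[x,x+r]$. By monotonicity,
\begin{equation}\label{eq_hpoint}
|h(x)|\le\frac1r\int_{x-r}^{x+r}|h|+Crx^{-\mu-1}\le Cx^{-\mu-m/2}.
\end{equation}
Define $\eta_j$ as in Lemma~\ref{lem_block}, with $X=T$. These numbers have three properties.
\begin{itemize}
\item If $2^j\le T/2$, then $\eta_j\le C2^{-jm/2}$. This is \eqref{eq_hpoint} for $j\ge1$. For $j\le0$ it follows from \eqref{eq_potter} and $\psi(1)\le C$.
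\item For fixed $j$, $\eta_j\to0$. Indeed, for any fixed $z\ge1$, $\psi/p$ equals $(1+o(1))\psi(z)/p(z)$ uniformly on the $j$th block, because $\ell\to\infty$. So $\limsup\eta_j\le Cz^{-m/2}$, and $z$ is arbitrary.
\item At most two non-empty blocks have $2^j>T/2$. They lie in $[T/4,T]$, where $\psi/p\to1$ uniformly by \eqref{eq_lambda}.
\end{itemize}
By dominated convergence, $\sum_{j\ge1}(\eta_j+\eta_j^\mu)$ and $\sum_{j\le0}2^{jm}(\eta_j+\eta_j^\gamma)$ tend to zero. Put $h^-=h\one_{(0,1]}$, $h^+=h\one_{(1,T]}$ and $\zeta=(q*h^+)'$. Lemma~\ref{lem_block} gives, uniformly on $(0,\infty)$,
\begin{equation}\label{eq_small1}
|h^+|\le o(1)\,p,\qquad p*|\zeta|\le o(1)\,p,\qquad\cE[h^-](x)\le o(1)\,x^{-m}.
\end{equation}
Moreover $|h^-|\le2\sum_{j\le0}\eta_j2^{-j\mu}\one_{(0,2^j]}$. This majorant is non-increasing, and its integral tends to zero because $m\le1-\mu$. By \eqref{eq_mono},
\begin{equation}\label{eq_small2}
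\|h^-\|\to0,\qquad p*|h^-|\le o(1)\,p .
\end{equation}

\textbf{Step 3: the four error terms.}
Fix $\eps\in(0,1)$ and write $f_\eps=f*\eps^{-1}\one_{[0,\eps]}$. Below, $C$ does not depend on $\eps$, whereas the $o(1)$ terms may. By \eqref{eq_mono}, $p_\eps\le Cp$. By \eqref{eq_resc}, $\|\cR(t)\|\le I_1+I_2+I_3+I_4$, where
\[
\begin{array}{ll}
I_1=\psi*|v-v_\eps|(T),\qquad&I_2=\psi*|(v+Lh)_\eps|(T),\smallskip\\
I_3=|h|*|(Lh)_\eps|(T),&I_4=p*|Lh-(Lh)_\eps|(T).
\end{array}
\]

For $I_1$, rescale \eqref{eq_transl} and \eqref{eq_q} and average over shifts in $[0,\eps]$. Since $\psi(\eps)\to\eps^{-\mu}$ and $T^\mu\psi(T)\to1$, we eventually have
\[
I_1\le C\psi(T)/\psi(\eps)+C\eps^\mu\psi(T)\le C\eps^\mu T^{-\mu}.
\]

For $I_2$, the identities $(p+h)*(q+v)=1=p*q$ give $p*v+q*h+h*v=0$. Convolving with $q_\eps$ and differentiating, we get
\[
(v+Lh)_\eps=-v*(q_\eps*h)'.
\]
On $(0,T)$ we have $(q_\eps*h)'=\zeta_\eps+\eps^{-1}(q-q*\delta_\eps)*h^-$. So \eqref{eq_q}, \eqref{eq_small1} and \eqref{eq_small2} give $p*|(q_\eps*h)'|(T)=o(T^{-\mu})$. On the other hand, by \eqref{eq_resc}, \eqref{eq_qh} and $m\le\mu$,
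\[
\psi*|v|(x)\le D_\delta(\ell x)+q*|h|(x)\le C\,T^\mu p(x)\,(D_\delta^\sharp+E^\sharp)(t),\qquad0<x\le T.
\]
Hence $I_2=o\big((D_\delta^\sharp+E^\sharp)(t)\big)$.

For $I_3$, note that $|h|_\eps\le o(1)p_\eps+\eps^{-1}\|h^-\|\one_{[0,2]}\le o(1)p$ on $(0,T]$. Thus $I_3\le|h|_\eps*|Lh|(T)=o(Q(t))$.

For $I_4$, we treat $h^+$ and $h^-$ separately. We have $Lh^+-(Lh^+)_\eps=(q-q_\eps)*\zeta$, which contributes $o(T^{-\mu})$ by \eqref{eq_q} and \eqref{eq_small1}. Let $f=Lh^--(Lh^-)_\eps$. Then $\int_0^3|f|\le C\cE[h^-](3)\to0$. For $x\ge3$, differentiating the kernel $q*q$ twice gives $|f(x)|\le C\|h^-\|(1+x)^{2\mu-3}$. By \eqref{eq_mono}, $p*|f|(T)=o(T^{-\mu})$.

We have shown that $\|\cR(t)\|\le(C\eps^\mu+o(1))\big(T^{-\mu}+D^\sharp_\delta(t)+E^\sharp(t)\big)$, and $\eps$ is arbitrary.
\end{proof}

\subsection{Two-sided estimate and convergence criterion}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
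We claim that for each $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{eq_R}
\|\cR(t)\|\le\eps\,(D_\delta^\sharp+E^\sharp)(t)+C_\eps(1+t)^{-\mu},\qquad t>0 .
\end{equation}
Otherwise, for each integer $i$ the inequality fails with $C_\eps=i$ at some time $t_i$. Since $\|\cR\|$ is bounded by Lemma~\ref{lem_E0}, $t_i\to\infty$. Define $T_i$ and $\ell_i=t_i/T_i$ by
\[
T_i^{-\mu}=E^\sharp(t_i)^{\mu/m}+\min(i,\log t_i)\,t_i^{-\mu}.
\]
Then $T_i\to\infty$ by Lemma~\ref{lem_E0}, $\ell_i\to\infty$ and $T_i^mE^\sharp(t_i)\le1$. Also $T_i^{-\mu}\le E^\sharp(t_i)+it_i^{-\mu}$ for large $i$. Proposition~\ref{prop_lin} now gives $\|\cR(t_i)\|=o(\|\cR(t_i)\|)$, which is absurd. This proves \eqref{eq_R}.

The definition of $\cR$ gives $D_\delta\le2E+\|\cR\|$ and $E\le D_\delta+P+\|\cR\|$. We take envelopes, noting that $(f^\sharp)^\sharp=f^\sharp$ and that the envelope of $(1+t)^{-\mu}$ is at most $t^{-m}$. By \eqref{eq_R} with $\eps=1/2$ and Lemma~\ref{lem_PD},
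\[
D_\delta^\sharp(t)\le CE^\sharp(t)+Ct^{-m},\qquad E^\sharp(t)\le CD_\delta^\sharp(t)+Ct^{-m}.
\]
For $t\ge1$ we have $D_\delta^\sharp(t)\ge\Psi(1)t^{-m}$ and $E^\sharp(t)\ge P(1)t^{-m}$. Here $P(1)>0$, because $\Psi$ is bounded and $p$ is not. Hence $D_\delta^\sharp\asymp E^\sharp$ on $[1,\infty)$.

For general $n^0$, Proposition~\ref{prop_memory} and $D\ge S$ give $D\asymp D_\delta+S$ on $(0,\infty)$. Together with $H\le D+P$, this proves \eqref{eq_two}. Finally, \eqref{eq_exp} follows from \eqref{eq_R} and Proposition~\ref{prop_memory}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_iff}]
Under \textbf{(R)}, $S\to0$ by dominated convergence, so $D\to0$ by \eqref{eq_two} and Lemma~\ref{lem_E0}.

Conversely, if $D\to0$ then $P\to0$ by Lemma~\ref{lem_PD}. So the functions $b\mapsto\lambda(t)t^\mu\Psi(tb)$ converge to $p$ in $L^1(0,1)$. Being monotone, they converge at every point of $(0,1)$. Thus $\Psi(tb)/\Psi(t/2)\to(2b)^{-\mu}$ for $0<b<1$, which is \textbf{(R)}.

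Suppose now that $D=o(t^{-m})$. Then \textbf{(R)} holds, and $P=o(t^{-m})$ by Lemma~\ref{lem_PD}. If $\mu\ge1/2$, this contradicts
\[
P(t)\ge q(t)\inf_{\theta\in\mathbb R}\int_0^1|\theta\Psi-p|\ge ct^{-m}\qquad(t\ge1).
\]
If $\mu<1/2$, Lemma~\ref{lem_chain} with $s=1$ shows that $\lambda$ is bounded on $[1,\infty)$, so $\Psi(t)\ge ct^{-\mu}$ there. Choosing $A$ with $n^0([0,A])\ge1/2$, we get $D(t)\ge S(t)\ge\Psi(A+t)/2$, again a contradiction.
\end{proof}

\section{Explicit rates of convergence}\label{sec_rates}

\subsection{The reference case $\beta(a)=\frac{\mu}{1+a}$}

\begin{lem}\label{lem_uq}
If $\beta(a)=\mu/(1+a)$ and $\mu\le1/2$, then $u\le q$ on $(0,\infty)$.
\end{lem}

\begin{proof}
The function $\Psi=(1+a)^{-\mu}$ is completely monotone, so its Laplace transform $\widehat\Psi(s)={\rm e}^ss^{\mu-1}\Gamma(1-\mu,s)$ is a Stieltjes function. If $f\ne0$ is a Stieltjes function, so is $1/(sf(s))$ \cite[Chapters 6 and 7]{SSV}. This applies to $\widehat U=1/(s\widehat\Psi)$. Since $\widehat U\to1$ at infinity and $s\widehat U\to0$ at zero, $u(t)=\int{\rm e}^{-tx}\sigma({\rm d}x)$ for a positive measure $\sigma$ on $(0,\infty)$.

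On the lower side of the cut, at $s=x{\rm e}^{-{\rm i}\pi}$, we have
\[
s\widehat\Psi(s)=\Gamma(1-\mu)\,{\rm e}^{-x}x^\mu\big({\rm e}^{-{\rm i}\pi\mu}+\Phi(x)\big),\qquad\Phi(x)=\int_0^x\frac{{\rm e}^yy^{-\mu}}{\Gamma(1-\mu)}\dd y .
\]
This is continuous and does not vanish, so the Stieltjes inversion formula gives
\[
\sigma({\rm d}x)=\frac{c_\infty x^{-\mu}}{\Gamma(1-\mu)}\cdot\frac{{\rm e}^x}{1+2\cos(\pi\mu)\Phi(x)+\Phi(x)^2}\dd x .
\]
The Laplace transform of the first factor is $q$. We show that the second factor is at most $1$.

Restrict the double integral $\Phi(x)^2$ to $\{y_1+y_2\le x\}$. As $\Gamma(2-2\mu)\le1$, this gives $\Phi(x)^2\ge\int_0^x{\rm e}^yy^{1-2\mu}\dd y$. It therefore suffices to check that
\[
Ay^{-\mu}+y^{1-2\mu}\ge1\quad\text{for all }y>0,\qquad\text{where }A=\frac{2\cos\pi\mu}{\Gamma(1-\mu)}\ge0 .
\]
This is clear for $y\ge1$, so let $y<1$. If $\mu\le1/4$, then $A\ge\sqrt2/\Gamma(3/4)>1$. If $1/4\le\mu\le1/2$, then $\cos\pi\mu\ge\sqrt2(1-2\mu)$ by concavity, and $\Gamma(1-\mu)\le\sqrt\pi$. Hence $A\ge\sqrt{8/\pi}\,(1-2\mu)\ge\frac4{\rm e}(1-2\mu)$, and
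\[
1-y^{1-2\mu}\le(1-2\mu)\log\frac1y\le\frac{1-2\mu}{{\rm e}\mu}\,y^{-\mu}\le Ay^{-\mu}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_ref}]
\textbf{Case 1: $\mu\le1/2$.}
We first check that $J\le u$. Such comparisons are classical for non-increasing jump rates \cite{Brown}; we argue by subtracting the smallest jump rate, as in \cite{BLM}. By linearity take $n^0=\delta_y$. Then $u(t)-J(t)$ is the integral of $\beta$ against $n_\delta(t)-n(t)$. This measure has mass zero, so we may replace $\beta$ by $\beta-\beta(y+t)$:
\[
(u-J)(t)=\big(\beta(t)-\beta(y+t)\big)\Psi(t)+\int_0^t\big(\beta(a)-\beta(y+t)\big)\Psi(a)\,(u-J)(t-a)\dd a .
\]
The source and the kernel of this Volterra equation are bounded and non-negative, so $J\le u$.

Since $\Psi\le p$, we have $\lambda\ge1$. Lemma~\ref{lem_uq} gives $n(t,a)\le\Psi(a)q(t-a)\le\min(N,N_\infty)(t,a)$ for $a<t$. As $n(t)$ has mass $1-S(t)$ on $[0,t)$ and mass $S(t)$ on $[t,\infty)$, we get $D=H=2S$.

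\textbf{Case 2: $\mu>1/2$.}
The function $h=\Psi-p$ is negative, is $O(a^{-1-\mu})$ at infinity, and has integral $-1/(1-\mu)$. Therefore, at infinity,
\[
e(t):=q*h(t)\sim-\frac{q(t)}{1-\mu},\qquad Lh(t)\sim-\frac{(q*q)'(t)}{1-\mu}.
\]
In particular $\lambda\to1$, and $E^\sharp=O(t^{\mu-1})$ by \eqref{eq_norm}. By \eqref{eq_exp},
\[
D=\|N-\widetilde N\|+o(t^{\mu-1}),\qquad H=\|\widetilde N-N_\infty\|+o(t^{\mu-1}).
\]
The functions $f_t=(h\otimes_tq)/e(t)$ and $g_t=(p\otimes_tLh)/e(t)$ are probability densities on $(0,t)$, and
\[
N-\widetilde N=\lambda e\,(f_t-g_t),\qquad\widetilde N-N_\infty=\lambda e\,(g_t-N_\infty).
\]
For $0<b<1$ we have $tf_t(tb)\to0$ and $tg_t(tb)\to p(b)(q*q)'(1-b)/q(1)$. The last function has integral one because $p*(q*q)'=q$, so it is $B_\mu$. By Scheff\'e's lemma the second convergence holds in $L^1$. Thus $\|f_t-g_t\|\to2$ and $\|g_t-N_\infty(t)\|\to\|B_\mu-W_\infty\|$.
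\end{proof}

\subsection{General jump rates}

\begin{proof}[Proof of Theorem~\ref{thm_rates} (i) and (ii)]
(i) Let $I(t)=1+\int_1^ta^m|\beta(a)-\mu/a|\dd a$. By \eqref{eq_two} it suffices to prove
\begin{equation}\label{eq_EI}
E^\sharp(t)\le Ct^{-m}I(t),\qquad t\ge1.
\end{equation}
As $I$ is non-decreasing and $E$ is bounded, we need only bound $E(t)$, and we may assume that $\ell:=I(t)^{1/m}<t$.

Let $\theta=1/(t^\mu\Psi(t))$ and $\rho(a)=\theta a^\mu\Psi(a)$. Then $\rho(t)=1$ and $\rho'/\rho=\mu/a-\beta$. On $[\ell,t]$ we have $|\log\rho|\le\ell^{-m}I(t)=1$, so $|\rho'|\le{\rm e}\,|\beta-\mu/a|$ there. On $(0,t]$,
\[
\theta\Psi-p=\rho(\ell)\Big(\frac{\Psi}{\ell^\mu\Psi(\ell)}-p\Big)\one_{(0,\ell]}-\int_\ell^t\rho'(z)\,p\one_{(0,z]}\dd z .
\]
Apply Lemma~\ref{lem_block} to the bracket, with $X=\ell$. By \eqref{eq_potter}, $\eta_j\le C(\ell/2^j)^{m/2}$, so the first term contributes at most $C(\ell/t)^m$ to $\cE[\theta\Psi-p](t)$. The same lemma with $\psi=0$ and $X=z$ gives $\cE[p\one_{(0,z]}](t)\le C(z/t)^m$. By Minkowski's inequality, $\cE[\theta\Psi-p](t)\le Ct^{-m}I(t)$. Now \eqref{eq_EI} follows from \eqref{eq_norm} and \eqref{eq_lambda}.

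Under \textbf{(A$_\alpha$)}, summing over dyadic intervals gives $I(t)\le Ct^mr_\alpha(t)$.

(ii) Apply Lemma~\ref{lem_block} with $\psi=\Psi/\kappa$ and $X=t$, so that $\eta_j\le C\min(1,2^{-j\alpha})$. By \eqref{eq_norm}, for $t\ge1$,
\[
E(t)\le Ct^{-m}\sum_{2^j\le2t}2^{jm}\min(1,2^{-j\gamma\alpha})\le Cr_{\gamma\alpha}(t).
\]
The same bound follows for $E^\sharp$, and we conclude by \eqref{eq_two}.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{thm_rates} (iii)]
Let $r$ be the rate under consideration, $r_\alpha$ or $r_{\gamma\alpha}$. In all our examples $\Psi\sim\kappa p$ for some $\kappa>0$, so $S\asymp t^{-\mu}$ for compactly supported $n^0$. We also know that $E^\sharp=O(r)$.

If $r\asymp t^{-\mu}$, the claim follows from $D,H\ge S$, for the jump rates of Case 1 below. Otherwise $t^{-\mu}=o(r)$, and it suffices to prove that $Q\ge cr$ for large $t$. Indeed, \eqref{eq_exp} gives $H=Q+o(r)$. If $t^mr\to\infty$, then $D=o(r)$ would imply $D^\sharp=o(r)$, contradicting \eqref{eq_two}. If $t^mr$ is bounded, $D=o(r)$ is excluded by Theorem~\ref{thm_iff}.

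Put $h=\Psi/\kappa-p$, so that $1/\lambda=\kappa(1+q*h)$ and $\kappa\lambda\to1$. We start from $Q(t)\ge t^{-\mu}\int_0^t|\lambda(t)L\Psi-q|$. Integrating the identity $p*(\lambda(t)L\Psi-q)(s)=\lambda(t)/\lambda(s)-1$ in absolute value, we get for large $t$
\begin{equation}\label{eq_low1}
Q(t)\ge\frac ct\int_{t/4}^{t/2}|q*h(s)-q*h(t)|\dd s .
\end{equation}
Using \eqref{eq_norm} instead, we get
\begin{equation}\label{eq_low2}
Q(t)\ge c\,t^{-\mu}\int_0^t|Lh|-C\,|q*h(t)| .
\end{equation}

\textbf{Case 1: $r\asymp t^{-m}$.}
Take $\Psi=(1+a)^{-\mu}$ for \textbf{(A$_\alpha$)}, and $\Psi=\min(1,p)$ for \textbf{(T$_\alpha$)}. Only $\mu>1/2$ remains to be treated. Then $q*h\sim(\int h)\,q$ with $\int h<0$, and \eqref{eq_low1} gives $Q\ge cr$.

\textbf{Case 2: $r=r_\alpha$, with $\alpha<m$ or $\alpha=m=1-\mu$.}
Take $\beta(a)=\mu/(1+a)+(1+a)^{-1-\alpha}$, which satisfies both hypotheses. Then $h(a)\sim a^{-\mu-\alpha}/\alpha$, so $q*h\sim Kr_\alpha$ with $K>0$. Since $r_\alpha$ is regularly varying with index $-\alpha$, \eqref{eq_low1} gives $Q\ge cr$.

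In the two remaining cases $\mu<1/2$. We prescribe $h$ on $[1,\infty)$, which determines $\beta=-(\log(p+h))'$ there, and extend $\beta$ to $[0,1]$ by the constant $\beta(1)$. This fixes $\kappa$. In both cases $|h(a)|\le Ca^{-\mu-\alpha}$ with $\mu+\alpha<1$, so $q*h=O(t^{-\alpha})=o(r)$. By \eqref{eq_low2}, it remains to bound $\int_0^t|Lh|$ from below.

\textbf{Case 3: hypothesis (A$_\alpha$), with $\alpha=\mu<1/2$.}
Take $h(a)=\eps a^{-2\mu}\cos(\log a)$ for $a\ge1$. For small $\eps$, $\beta$ is positive, non-increasing and satisfies \textbf{(A$_\mu$)}. The convolution $q*q*a^{-2\mu+{\rm i}}$ is a non-zero multiple of $x^{\rm i}$, and $h-\eps\,{\rm Re}\,a^{-2\mu+{\rm i}}$ is integrable with support in $[0,1]$. Hence
\[
Lh(x)={\rm Re}(Kx^{-1+{\rm i}})+O(x^{2\mu-2})\qquad(x\ge2)
\]
for some complex $K\ne0$. So $\int_0^t|Lh|\ge c\log t$ for large $t$.

\textbf{Case 4: hypothesis (T$_\alpha$), with $\mu<1/2$ and $\alpha\le1/2$.}
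Take $h(a)=\eps a^{-\mu-\alpha}\sin(a^\alpha)$ for $a\ge1$. There $|h'|\le C\eps a^{-\mu-1}$, so $\beta>0$ for small $\eps$. For $x>2$, Marchaud's formula for the fractional derivative reads
\[
Lh(x)=c_\mu\int_0^\infty\big(h(x)-h(x-y)\big)y^{2\mu-2}\dd y,\qquad c_\mu>0 .
\]
The range $y\ge x/2$ contributes $O(x^{\mu-1-\alpha})$. In the range $y<x/2$, put $y=zx^{1-\alpha}/\alpha$. The quantity $x^{\mu+\alpha}(h(x)-h(x-y))$ is bounded by $C\min(1,z)$, and for fixed $z$ it equals $\eps(\sin x^\alpha-\sin(x^\alpha-z))+o(1)$. By dominated convergence,
\[
Lh(x)=x^{\mu-1-2\mu\alpha}\big({\rm Im}(K{\rm e}^{{\rm i}x^\alpha})+o(1)\big),
\]
where $K$ is a positive multiple of $\int_0^\infty(1-{\rm e}^{-{\rm i}z})z^{2\mu-2}\dd z$. This integral has positive real part, so $K\ne0$. Thus $\int_0^t|Lh|\ge c\int_1^tx^{\mu-1-2\mu\alpha}\dd x$ for large $t$, and $Q\ge cr_{2\mu\alpha}$.
\end{proof}

\begin{rem}
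The oscillations of Case 4 slow down convergence only for $\mu<1/2$, when $L$ is a derivative. The index $1/2$ is also the threshold above which the strong renewal theorem needs no local assumption on the waiting times \cite{CD}.
\end{rem}

\begin{rem}
The envelopes in the lower bound of \eqref{eq_two} cannot be dropped. Let $\mu=1/2$, so that $\widetilde N(t,a)=N(t,t-a)$. Take a smooth $\chi\ne0$ supported in $[\frac14,\frac34]$ with $\chi(b)=\chi(1-b)$, and set
\[
\Psi(a)=\min(1,a^{-1/2})\Big(1+\eps\sum_{i\ge1}\frac{\chi(a/t_i)}i\Big),\qquad t_i=4^{i^2}.
\]
For small $\eps$ this is a survival function satisfying \textbf{(R)}. Since $\chi$ is not constant, $E(t_i)\ge c/i$, and \eqref{eq_EI} gives $E^\sharp(t_i)\le C/i$. At time $t_i$ the $i$th bump cancels in $N-\widetilde N$ by symmetry, so $\|N(t_i)-\widetilde N(t_i)\|\le C(t_{i-1}/t_i)^{1/2}$. By \eqref{eq_exp}, $D_\delta(t_i)=o(E(t_i))$.
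\end{rem}

\section{Further questions}

When $\mu\le1/2$ and the error is of order exactly $t^{-\mu}$, its leading constant depends on the initial condition, and we have computed it only in the reference case. We have not treated the endpoint $\mu=1$, discussed in the appendix of \cite{BLM}. For the model with spatial jumps, it would be interesting to know whether a linearisation like Proposition~\ref{prop_lin} gives sharp rates in the fractional limit of \cite{PT,BGLQ}. The latter work assumes a tail condition of the form \textbf{(T$_\alpha$)}.

\end{document}
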